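\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Qv}{\mathcal{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\title[Indices of toric quivers]{On the giant graviton expansion for toric quivers}
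\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a giant graviton expansion, with explicit coefficients, for the superconformal index of every toric quiver gauge theory, in the regime of Gaiotto and Lee. The orbifold expansions conjectured by Fujiwara, Imamura, Mori, Murayama and Yokoyama are obtained on the way. The proofs apply vertex operators to Schur generating series.
\end{abstract}

\maketitle

\section{Introduction}

The superconformal index of a quiver gauge theory is a Molien--Weyl integral over a product of unitary groups $U(N)$. It counts, with signs, the invariants of a family of commuting and anticommuting matrices, whose weights are recorded in a \emph{letter index} $f$. For a quiver with one vertex it is a sum of Kronecker coefficients,
\[
\I_N(f)=\sum_{\ell(\lambda)\le N}\ \sum_{\nu} g_{\lambda,\lambda,\nu}\, s_\nu[f].
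\]
As $N$ grows, the index stabilizes to an infinite product $\I_\infty$.

The AdS/CFT correspondence predicts how the limit is approached. The ratio $\I_N/\I_\infty$ should be a series of $N$-th powers of monomials, whose coefficients do not depend on $N$ and are themselves indices \cite{AI,Im21,GL,Lee}. Such a series is called a \emph{giant graviton expansion}. Gaiotto and Lee \cite{GL} gave the prediction a precise meaning by working order by order in all variables but one, called $x$. For one vertex they conjectured that
\begin{equation}\label{GL}
\frac{\I_N(f)}{\I_\infty(f)}=\sum_{m\ge0}x^{mN}\,\I_m(\hat f),\qquad (1-f)(1-\hat f)=(1-x)(1-x^{-1}).
\end{equation}
Huang \cite{Huang} recently proved this for the $\mathcal N=4$ index, by means of Hall--Littlewood polynomials. An earlier exact expansion, due to Murthy \cite{Murthy}, has different terms, which depend on $N$ in a more complicated way \cite{LR,Eniceicu}.

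Much less is known when there are several vertices. Gaiotto and Lee proposed that \eqref{GL} extends to quivers. For the quivers of orbifolds and of toric Calabi--Yau cones, the first corrections were predicted in \cite{AFIM1,AFIM2}; see \cite{DJLP} for recent work. Fujiwara, Imamura, Mori, Murayama and Yokoyama \cite{FIMMY} conjectured complete expansions for cyclic orbifolds and tested them numerically. They also pointed out an obstacle: when branes of several kinds intersect, no rule was known for choosing the contours that define the coefficients, beyond a proposal for $\mathcal N=4$.

We prove two results. The first (Theorem \ref{thm:cycle}) is the quiver form of \eqref{GL}, in which $x$ is replaced with an oriented cycle of arrows. It holds for arbitrary ranks, and it exchanges the differences of the ranks with the baryonic charges. The orbifold conjectures of \cite{FIMMY} follow.

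The second, and main, result (Theorem \ref{thm:toric}) concerns an arbitrary toric quiver. Its toric polygon has $d$ corners, with one variable $v_J$ for each corner. We work order by order in the variables of two adjacent corners and in the two nomes, and prove that
\[
\frac{\I_{N,b}}{\I_\infty}=\sum_{n\in\NN^{d-2}}\big(v_1^{n_1}\cdots v_{d-2}^{n_{d-2}}\big)^N\,F_{n,b}\qquad\text{for all }N\ge0.
\]
Here $b$ is the baryonic charge. Each $F_{n,b}$ is a finite sum of integrals for an explicit dual quiver, with an explicit rule for the contours. The charge $b=0$ is always allowed. All charges are allowed when the chosen side of the polygon is primitive, as is the case for every isolated singularity. For $\mathbb C^3$ the statement is \eqref{GL}.

The method is the one that Briand, Rattan and Rosas \cite{BRR} used to study the growth of the Kronecker coefficients. It has three ingredients.
\begin{enumerate}
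\item \emph{Schur generating series}, written in the $\lambda$--ring formalism, encode all the integrals attached to a quiver at once.
\item \emph{Vertex operators} act on these series. In \cite{BRR} they lengthen a row or a column of a partition. Here they change the rank of one unitary group.
\item \emph{A factorization} splits the result into a fixed kernel and a polynomial. In \cite{BRR} the kernel governs the growth of the coefficients. Here it is the measure of the dual quiver.
\end{enumerate}

Section \ref{prelim} fixes the notation, Section \ref{stable} describes the stable index, and Section \ref{factor} gives the factorization. Cycles and orbifolds are treated in Section \ref{cycles}. Section \ref{suppress} extends the expansion to the quivers that can be reduced to cycles, and Section \ref{toric} shows that the toric quivers are among them. Section \ref{final} says what is left open.

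\section{Preliminaries}\label{prelim}

\subsection{The $\lambda$--ring formalism}

We use two finite families of variables, $v$ and $y$. Let $\KK=\QQ(v)$. The least total degree of a polynomial defines a valuation $\val$ on $\KK$, and we write $\LL$ for the completion.

An alphabet is a sum of variables. For an expression $E$, the power sum $p_n[E]$ is obtained by raising every variable, including those in $v$ and $y$, to the $n$-th power. Set
\[
\sigma[E]=\sum_{n\ge0} h_n[E]=\exp\sum_{n\ge1}p_n[E]/n .
\]
Then $\sigma[E+E']=\sigma[E]\sigma[E']$, and Cauchy's identity reads $\sigma[EE']=\sum_\lambda s_\lambda[E]s_\lambda[E']$; see \cite{Mac}.

For $Z=z_1+\dots+z_n$ write $\bar Z=\sum z_a^{-1}$, $\det Z=\prod z_a$ and $\det(-Z)=(-1)^n\det Z$. With $\CT$ for the constant term, the Haar integral of a symmetric Laurent polynomial $G$ is
\[
\int_{U(n)}G=\frac1{n!}\CT\Big(G\prod_{a\ne a'}(1-z_a/z_{a'})\Big).
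\]

\subsection{Quiver indices}

A \emph{letter matrix} on $r$ vertices is an $r\times r$ matrix $f=f_0+g$. The entries of $f_0$, the \emph{leading part}, lie in $\ZZ[v]$ and have no constant term. The entries of $g$ lie in $\KK[[y]]$ and vanish at $y=0$. We write $\e_i$ for the unit vectors, $\one$ for their sum, and $E_{ij}$ for the matrix units.

For $N\in\NN^r$, let $Z$ be a column vector of alphabets $Z_i$ with $N_i$ variables, and let $U(N)=\prod U(N_i)$. Let $A$ and $B$ be column vectors of independent infinite alphabets. The \emph{index} with baryonic charge $b\in\ZZ^r$ is
\[
\I_{N,b}(f;A,B)=\int_{U(N)}\prod_i(\det Z_i)^{b_i}\ \sigma[Z^Tf\bar Z+Z^TA+B^T\bar Z].
\]
The alphabets $A$ and $B$ account for fundamental matter and Wilson lines. We omit them when they are zero.

Let $\Sy$ be the $\KK$-algebra of symmetric functions in $2r$ independent alphabets $X_i$, $Y_i$. Define a linear form $\mu_{N,b}:\Sy\to\LL$ by
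\[
\mu_{N,b}(F)=\int_{U(N)}\prod_i(\det Z_i)^{b_i}\ \sigma[Z^Tf_0\bar Z]\,F[Z,\bar Z].
\]
Then
\begin{equation}\label{indexmu}
\I_{N,b}(f;A,B)=\mu_{N,b}\big(\sigma[X^TgY+X^TA+B^TY]\big).
\end{equation}
By Cauchy's identity, a linear form on $\Sy$ is determined by its value on $\sigma[X^TA+B^TY]$, its \emph{Schur generating series}.

Identities between series in $y$, $A$, $B$ are read coefficient by coefficient, and infinite sums of coefficients are taken in $\LL$. This is what we call the regime of Gaiotto and Lee.

\subsection{Integrating one variable}

\begin{lemma}\label{one}
Let $Z$ and $V$ be alphabets with $n$ and $n'$ variables.
\begin{enumerate}
\item For any polynomial $\psi(w)$,
\[
\sum_{z\in Z}\frac{\psi(z)\,\sigma[-z\bar V]}{\prod_{z'\ne z}(1-z/z')}
=\psi(0)-\frac{\det(-Z)}{\det(-V)}\CT_w\Big(w^{n'-n}\psi(w)\,\sigma\big[\tfrac{Z-V}{w}\big]\Big).
\]
\item Let $n\ge1$, and let $\phi(z;Z')$ be a Laurent polynomial, symmetric in the $n-1$ variables of $Z'$. Then
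\[
\int_{U(n)}\sum_{z\in Z}\frac{\phi(z;Z-z)}{\prod_{z'\ne z}(1-z/z')}=\int_{U(n-1)}\CT_z\big(\phi(z;Z')\,\sigma[-Z'/z]\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi(w)\prod_{u\in V}(1-w/u)/\prod_{z\in Z}(1-w/z)$ is a polynomial in $w$ plus $\sum_z c_z/(1-w/z)$, where the $c_z$ are the summands in (1). So $\sum c_z$ is its constant term at $w=0$ minus its constant term at $w=\infty$. This is (1).

In (2) the $n$ summands contribute equally. The denominator cancels the factors $1-z/z'$ of the Haar density, and the factors $1-z'/z$ remain.
\end{proof}

\subsection{The vertex operator for columns}

For a finite sequence of integers $c$, let $\tilde s_c=\det(e_{c_a-a+a'})_{a,a'}$. This determinant is alternating in the numbers $c_a-a$. When $c$ is a partition, it is the Schur function with columns of lengths $c_a$. The vertex operator for columns \cite[\S2]{BRR} gives
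\[
\sum_{n\in\ZZ}(-w)^n\,\tilde s_{(n,c)}[A]=\sigma[-wA]\,\tilde s_c[A+1/w]
\]
for a single alphabet $A$. Applying it $l$ times, with variables $P=w_1+\dots+w_l$, produces the factor $\prod_{a<a'}(1-w_{a'}/w_a)$. Hence, for partitions $c=(c_1,\dots,c_l)$ and $\tau$,
\begin{equation}\label{column}
\tilde s_{(c,\tau)}[A]=(-1)^{|c|}\int_{U(l)}s_c[\bar P]\,\sigma[-AP]\,\tilde s_\tau[A+\bar P].
\end{equation}

\section{The stable index}\label{stable}

Put $H=(I-f)^{-1}$ and $H_0=(I-f_0)^{-1}$. The \emph{stable index} is
\[
\I_\infty(f;A,B)=\I_\infty(f)\,\sigma[B^THA],\qquad \I_\infty(f)=\prod_{n\ge1}\det(I-p_n[f])^{-1},
\]
where $p_n$ acts on each entry. This formula is well known \cite[\S2.3]{GL}. We need it in the following form. Let $\gamma:\Sy\to\KK$ be the linear form with Schur generating series $\sigma[B^TH_0A]$.

\begin{lemma}\label{gauss}
The form $\gamma$ has the following properties.
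\begin{enumerate}
\item $\I_\infty(f_0)\,\gamma\big(\sigma[X^TgY+X^TA+B^TY]\big)=\I_\infty(f;A,B)$.
\item For $F\in\Sy$, $\mu_{N,0}(F)$ tends to $\I_\infty(f_0)\,\gamma(F)$ as $\min N_i\to\infty$.
\item For $F\in\Sy$,
\[
\gamma\big(\sigma[X^TA+B^TY]\,F\big)=\sigma[B^TH_0A]\ \gamma\big(F[X+H_0^TB,\,Y+H_0A]\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In terms of the power sums, $\gamma$ is a Gaussian expectation, whose only covariances are $\gamma(p_n[Y_i]\,p_n[X_j])=n\,p_n[(H_0)_{ij}]$. By Wick's formula, the logarithm of the expectation in (1) is a sum over connected diagrams. For each $n$, the paths contribute $\frac1n\sum_{k\ge0}p_n[B^TH_0(gH_0)^kA]=\frac1np_n[B^THA]$. The cycles contribute
\[
\sum_{k\ge1}\tfrac1k\tr p_n[gH_0]^k=\log\det(I-p_n[f_0])-\log\det(I-p_n[f]).
\]
This proves (1).

Let $\gamma_0$ be the form with series $\sigma[B^TA]$. By orthogonality of the Schur polynomials, $\int_{U(N)}G[Z,\bar Z]=\gamma_0(G)$ when $\deg G\le\min N_i$. The coefficients of $h_k[X^Tf_0Y]$ have valuation at least $k$. So $\mu_{N,0}(F)$ tends to $\gamma_0(\sigma[X^Tf_0Y]F)$. The computation above, with $0$ and $f_0$ in place of $f_0$ and $g$, evaluates this limit and gives (2).

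It is enough to check (3) for $F=\sigma[X^TA'+B'^TY]$. Both sides are then equal to $\sigma[(B+B')^TH_0(A+A')]$.
\end{proof}

\section{A factorization}\label{factor}

An \emph{arrow} $\alpha:i\to j$ will always carry a weight $x_\alpha$, a nonconstant monomial in $v$. Let $\Ar$ be a finite set of arrows. They will be the vertices of the dual quiver. Let $C$ be the matrix whose row $\alpha$ is $(\e_i-x_\alpha\e_j)^T$, and $C^*$ the matrix whose column $\alpha$ is $\e_i-x_\alpha^{-1}\e_j$. Define the \emph{dual letters} by
\begin{equation}\label{dual}
I-\hat f=CHC^*,\qquad \hat A=-CHA,\qquad \hat B^T=B^THC^*,
\end{equation}
and put $I-\hat f_0=CH_0C^*$. This is the matrix form of the rule in \eqref{GL}, which Gaiotto and Lee found by counting modifications of determinants \cite[\S3]{GL}.

Let $W$ and $\bar W$ be vectors of alphabets indexed by $\Ar$. For the moment they are independent. For $F\in\Sy$ set
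\[
R_F=\gamma\big(F[X-H_0^TC^TW,\ Y+H_0C^*\bar W]\big).
\]

\begin{lemma}\label{main lemma}
For every $F\in\Sy$,
\[
\gamma\big(\sigma[X^TC^*\bar W-W^TCY]\,F\big)=\sigma[W^T(\hat f_0-I)\bar W]\cdot R_F .
\]
For the series $F=\sigma[X^TgY+X^TA+B^TY]$ we have
\[
\I_\infty(f_0)\,R_F=\I_\infty(f;A,B)\ \sigma[W^T(\hat f-\hat f_0)\bar W+W^T\hat A+\hat B^T\bar W].
\]
\end{lemma}

As in \cite[Lemma 4.1]{BRR}, the kernel does not depend on $F$, while $R_F$ has bounded degree for $F\in\Sy$. So $R_F$ becomes a Laurent polynomial when the $W_\alpha$ are finite alphabets and $\bar W_\alpha$ is the sum of the inverses of their variables.

\begin{proof}
The first formula is Lemma \ref{gauss}(3). For the given series $F$, Lemma \ref{gauss}(1) shows that its left-hand side, multiplied by $\I_\infty(f_0)$, is
\[
\I_\infty(f)\,\sigma[(B^T-W^TC)H(A+C^*\bar W)].
\]
Divide by the kernel and use \eqref{dual}.
\end{proof}

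For $m\in\NN^{\Ar}$, let $W_\alpha$ have $m_\alpha$ variables, and set
\[
\partial m=\sum_{\alpha:i\to j}m_\alpha(\e_j-\e_i),\qquad
\omega_N=\prod_{\alpha:i\to j}\frac{\det(-x_\alpha W_\alpha)^{N_j}}{\det(-W_\alpha)^{N_i}}.
\]
When all ranks are equal to an integer $n$, the factor $\omega_N$ is just $\prod x_\alpha^{n m_\alpha}$.

We will construct $\KK$-valued linear forms $\hat\mu_m$ on the Laurent polynomials in $W$ that are symmetric in each $W_\alpha$. They integrate over $U(m)$ against $\sigma[W^T\hat f_0\bar W]$. Our aim is the expansion
\begin{equation}\label{GGE}
\frac{\I_{N,b}(f;A,B)}{\I_\infty(f;A,B)}=\sum_{\partial m=b}\hat\mu_m\Big(\omega_N\,\sigma[W^T(\hat f-\hat f_0)\bar W+W^T\hat A+\hat B^T\bar W]\Big).
\end{equation}

\begin{corollary}\label{transfer}
Formula \eqref{GGE} for $g=0$ is equivalent to
\begin{equation}\label{forms}
\mu_{N,b}(F)=\I_\infty(f_0)\sum_{\partial m=b}\hat\mu_m(\omega_NR_F)\qquad\text{for all }F\in\Sy,
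\end{equation}
and it implies \eqref{GGE} for every $g$.
\end{corollary}

\begin{proof}
By \eqref{indexmu} and Lemma \ref{main lemma}, formula \eqref{GGE} is \eqref{forms} applied to the coefficients of $\sigma[X^TgY+X^TA+B^TY]$. For $g=0$ these coefficients span $\Sy$.
\end{proof}

\section{Cycles}\label{cycles}

In this section the vertices are the elements of $\ZZ/r$, with $r\ge1$, and the leading part is a \emph{cycle}: $f_0=\sum_i x_iE_{i,i+1}$. We take for $\Ar$ the arrows $i\to i+1$, with weights $x_i$, and label them by $i$. Then $C=I-f_0$ and $\hat f_0=\sum_ix_i^{-1}E_{i+1,i}$. Define
\[
\hat\mu_m(G)=\int_{U(m)}G\ \sigma\Big[\sum_ix_i^{-1}W_{i+1}\bar W_i\Big].
\]
When $G$ is a character, this is the Hilbert series, in the $x_i^{-1}$, of a module of covariants. It is a rational function by Hilbert's finiteness theorem. We regard it as an element of $\KK$ and extend $\hat\mu_m$ linearly. This is the analytic continuation prescribed in \cite{GL}.

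\begin{example}
Let $r=2$, $x=x_1x_2$, $N=(n,n)$, and write $(x)_n=\prod_{a=1}^n(1-x^a)$. Then $\mu_{N,0}(1)=1/(x)_n$ and $\hat\mu_{(k,k)}(1)=1/(x^{-1})_k$. For $F=1$ and $b=0$, formula \eqref{forms} is Euler's identity
\[
\frac{1}{(x)_n}=\frac1{(x)_\infty}\sum_{k\ge0}\frac{x^{kn}}{(x^{-1})_k}.
\]
\end{example}

\subsection{Lowering a rank}

Consider the vertex operator
\[
\Gamma(W)F=\sigma\Big[\sum_i(X_i-x_i^{-1}X_{i+1})\bar W_i\Big]\,F[X-W,Y].
\]
For $r=1$ it is the vertex operator form of Macdonald's difference operator at $q=0$; related operators appear in \cite{Jing,OS}. Since $CH_0=I$, Lemma \ref{gauss}(3) gives $R_F=\gamma(\Gamma(W)F)$. For a single variable $w$ placed at $i$, the definition gives
\begin{equation}\label{ope}
\Gamma(W)\,\Gamma(w\e_i)=\sigma\big[-(W_i-x_i^{-1}W_{i+1})/w\big]\ \Gamma(W+w\e_i).
\end{equation}
Define an operator on $\Sy$ by
\[
L_{i,N,b}=-x_i^{N_{i+1}}\CT_w\Big((-w)^{N_{i+1}-N_i}\,w^{-b_i}\,\Gamma(w\e_i)\Big).
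\]
It is homogeneous of degree $N_{i+1}-N_i-b_i$.

Put $T_{N,m}(F)=\hat\mu_m(\omega_NR_F)$, and $T_{N,m}=0$ if $m$ has a negative entry. The next lemma says that the two sides of \eqref{forms} obey the same recurrence.

\begin{lemma}\label{lower}
Suppose that $N_i\ge1$ and $b_i\le0$, and let $\partial m=b$. Then
\begin{align}
\mu_{N-\e_i,b}&=\delta_{b_i,0}\,\mu_{N,b}+\mu_{N,b+\e_i-\e_{i+1}}\circ L_{i,N,b},\label{recmu}\\
T_{N-\e_i,m}&=\delta_{b_i,0}\,T_{N,m}+T_{N,m-\e_i}\circ L_{i,N,b}.\label{recT}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma \ref{one}(1) to the alphabets $Z_i$ and $V=x_i^{-1}Z_{i+1}$, with $\psi(w)=w^{-b_i}F[Z-w\e_i,\bar Z]$. Multiply by $\prod_j(\det Z_j)^{b_j}\sigma[Z^Tf_0\bar Z]$ and integrate. The right-hand side becomes that of \eqref{recmu}, evaluated at $F$. On the left-hand side, write $Z'=Z-z\e_i$. The numerator of the summand indexed by $z$ is
\[
\prod_j(\det Z'_j)^{b_j}\ \sigma[Z'^Tf_0\bar Z]\ F[Z',\bar Z].
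\]
It contains no positive power of $z$. The constant term in Lemma \ref{one}(2) is therefore obtained by setting $1/z=0$, and the integral is $\mu_{N-\e_i,b}(F)$.

For \eqref{recT}, note that $b_i=m_{i-1}-m_i$. Apply Lemma \ref{one}(1) to the alphabets $W_i$ and $V=x_{i-1}W_{i-1}$, with $\psi(w)=w^{-b_i}$. We get
\[
\sum_{w\in W_i}\frac{w^{-b_i}\,\sigma[-w\bar V]}{\prod_{w'\ne w}(1-w/w')}
=\delta_{b_i,0}-\frac{\det(-W_i)}{\det(-x_{i-1}W_{i-1})}
=\delta_{b_i,0}-\frac{\omega_{N-\e_i}}{\omega_N}.
\]
Multiply by $G=\omega_NR_F$ and apply $\hat\mu_m$. We may compute with series in the $x_j^{-1}$, since all the results are rational functions. The right-hand side gives $\delta_{b_i,0}T_{N,m}(F)-T_{N-\e_i,m}(F)$. The left-hand side gives zero if $m_i=0$. Otherwise, by Lemma \ref{one}(2), it gives
\[
\hat\mu_{m-\e_i}\Big(\CT_w\big(w^{-b_i}\,\sigma[-(W_i-x_i^{-1}W_{i+1})/w]\ G(W+w\e_i)\big)\Big).
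\]
Adding $w$ to $W_i$ multiplies $\omega_N$ by $x_i^{N_{i+1}}(-w)^{N_{i+1}-N_i}$. By \eqref{ope}, the last expression is thus $-T_{N,m-\e_i}(L_{i,N,b}F)$.
\end{proof}

\subsection{The expansion}

\begin{theorem}\label{thm:cycle}
Let $f$ be a letter matrix whose leading part is a cycle. For all $N\in\NN^r$ and all $b\in\ZZ^r$ with sum zero, the series \eqref{GGE} converges and the identity holds. That is, with $c_i=N_{i+1}-N_i$,
\[
\frac{\I_{N,b}(f;A,B)}{\I_\infty(f;A,B)}=\sum_{\partial m=b}\ \prod_i\big((-1)^{c_i}x_i^{N_{i+1}}\big)^{m_i}\cdot\I_{m,c}(\hat f;\hat A,\hat B),
\]
where the coefficients of the dual indices are read as rational functions.
\end{theorem}

\begin{proof}
By Corollary \ref{transfer}, we must show that $\mu_{N,b}=\I_\infty(f_0)\sum_{\partial m=b}T_{N,m}$.

We first reduce to $b=0$. The solutions of $\partial m=b$ are the vectors $m^0+k\one$ with $k\ge0$, where $m^0$ has least entry $0$. If $b\ne0$, choose $i$ with $b_i<0$. Then $m^0_i>0$, and $m^0-\e_i$ is the least solution for $b+\e_i-\e_{i+1}$. By Lemma \ref{lower}, the claim for $(N,b)$ follows from the claim for $(N+\e_i,b+\e_i-\e_{i+1})$. Induction on the sum of the entries of $m^0$ completes the reduction.

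Now let $b=0$. Define $N^{(0)}=N$ and $N^{(n+1)}=N^{(n)}+\e_{n}$, so that $N^{(n+r)}=N^{(n)}+\one$. Write $\mu_n=\mu_{N^{(n)},0}$ and $T_{n,k}=T_{N^{(n)},k\one}$. Use Lemma \ref{lower} to raise the rank at the vertex $n$. In the second term, use it again at the vertices $n+1,\dots,n+r-1$ in turn. Each of them has charge $-1$ when it is reached, and at the end the charge is $0$ again. We obtain
\begin{equation}\label{turn}
\mu_n=\mu_{n+1}+\mu_{n+r}\Lambda_n,\qquad T_{n,k}=T_{n+1,k}+T_{n+r,k-1}\Lambda_n,
\end{equation}
with the same product $\Lambda_n$ of $r$ operators $L$ in both formulas.

The degrees of these operators add up to zero. This is clear for $r=1$. For $r\ge2$ they are the $r$ consecutive differences of $N^{(n)}$, with $1$ subtracted from the first and added to the last. Moreover, with $x=\prod x_i$,
\[
\Lambda_{n+r}=x\,\Lambda_n,\qquad T_{n+r,k}=x^k\,T_{n,k},\qquad T_{n,0}=\gamma.
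\]

Restrict everything to one homogeneous component of $\Sy$. It has finite dimension. Fix a basis, and let the valuation of a matrix be the least valuation of its entries. Then $\val\Lambda_n\ge\lfloor n/r\rfloor-K$ for some constant $K$.

For $k\ge1$, the form $T_{n,k}$ tends to $0$ as $n\to\infty$. So \eqref{turn} gives $T_{n,k}=\sum_{j\ge n}T_{j+r,k-1}\Lambda_j$, and therefore
\begin{equation}\label{chain}
T_{0,k}=\sum_{j_1\ge0,\ j_{a+1}\ge j_a+r}\gamma\,\Lambda_{j_k}\cdots\Lambda_{j_1}.
\end{equation}
In the same way, Lemma \ref{gauss}(2) and \eqref{turn} give $\mu_n=\I_\infty(f_0)\gamma+\sum_{j\ge n}\mu_{j+r}\Lambda_j$. Iterating $k$ times,
\[
\mu_0=\I_\infty(f_0)\,(T_{0,0}+\dots+T_{0,k-1})+\sum\mu_{j_k+r}\,\Lambda_{j_k}\cdots\Lambda_{j_1},
\]
with the same range of summation as in \eqref{chain}. The valuations of the $\mu_j$ are bounded below. Each product $\Lambda_{j_k}\cdots\Lambda_{j_1}$ has valuation at least $\binom k2-Kk$. Hence the last sum tends to $0$ as $k\to\infty$.
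\end{proof}

\subsection{Orbifolds}

Let $S=\sum_iE_{i,i+1}$, let $a_1,\dots,a_4$ be integers, and define $f$ by
\[
I-f=\frac{(I-xS)(I-y_1S^{a_1})(I-y_2S^{a_2})}{(I-y_3S^{a_3})(I-y_4S^{a_4})}.
\]
The leading part is the cycle $xS$, and \eqref{dual} gives
\[
I-\hat f=\frac{(I-x^{-1}S^{-1})(I-y_3S^{a_3})(I-y_4S^{a_4})}{(I-y_1S^{a_1})(I-y_2S^{a_2})}.
\]

\begin{corollary}
For every integer $N\ge0$ and every $b$ with sum zero,
\[
\frac{\I_{N\one,b}(f)}{\I_\infty(f)}=\sum_{\partial m=b}x^{(m_1+\dots+m_r)N}\ \I_{m,0}(\hat f).
\]
\end{corollary}

For $(a_1,\dots,a_4)=(-1,0,0,0)$ these are the conjectured formulas (39) and (52) of \cite{FIMMY}. For $(0,0,1,0)$, after reversing the numbering of the vertices, we get their formula (49).

\section{Suppressing a vertex}\label{suppress}

The leading part of a toric quiver is in general not a cycle.

\begin{example}\label{dP1}
For the cone over the first del Pezzo surface, one choice of side gives
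\[
f_0=v_1E_{12}+v_2E_{24}+v_2E_{13}+v_1E_{34}+v_1E_{41}-v_1v_2E_{14}.
\]
There are two overlapping cycles and one negative letter. If the path $1\to3\to4$ is replaced with a single arrow, this arrow cancels the negative letter, and a cycle remains.
\end{example}

Suppose that row $o$ of $f_0$ has a single nonzero entry $x_\beta$, in column $j\ne o$. Suppose also that column $o$ has a single nonzero entry $x_\alpha$, in row $i\ne o$, and that $x_\alpha$ and $x_\beta$ are monomials with coefficient $1$. We view them as arrows $\alpha:i\to o$ and $\beta:o\to j$. To \emph{suppress} $o$ is to delete this row and this column and add $x_\alpha x_\beta E_{ij}$. The resulting matrix $f_0'$ satisfies $\det(I-f_0')=\det(I-f_0)$, so $\I_\infty(f'_0)=\I_\infty(f_0)$.

We call $f_0$ \emph{reducible} if a sequence of suppressions turns it into a cycle, and we fix such a sequence. Primes will denote the objects attached to $f_0'$. The set of dual vertices is defined recursively by $\Ar=\Ar'\sqcup\{\alpha,\beta\}$.

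\subsection{The contours}

Put
\[
\E(A,B)=(B^T-W^TC)H_0(A+C^*\bar W)+W^T\bar W,
\]
so that $\E(0,0)=W^T\hat f_0\bar W$. With this notation, \eqref{GGE} for $g=0$ reads
\begin{equation}\label{GGE0}
\I_{N,b}(f_0;A,B)=\I_\infty(f_0)\sum_{\partial m=b}\hat\mu_m\big(\omega_N\,\sigma[\E(A,B)-\E(0,0)]\big).
\end{equation}
We abbreviate
\[
U=x_\alpha Z_i,\qquad V=x_\beta^{-1}Z_j,\qquad P=W_\beta,\qquad Q=x_\alpha^{-1}\bar W_\alpha .
\]
A bar also inverts the weights, so that $\bar Q=x_\alpha W_\alpha$. Let
\begin{align*}
\theta&=(A_o+\bar P)(B_o+\bar Q)-A_oP-B_oQ,\\
\Theta&=(A_o+\bar V+\bar P)(B_o+U+\bar Q)-A_oP-B_oQ-V\bar P-\bar U\bar Q .
\end{align*}
On the vertices other than $o$, define
\begin{align*}
A'&=A+x_\alpha(A_o+\bar P)\,\e_i-x_\beta^{-1}\bar P\,\e_j,\\
B'&=B+x_\beta(B_o+\bar Q)\,\e_j-x_\alpha^{-1}\bar Q\,\e_i.
\end{align*}
Then, with the products of vectors taken over these vertices,
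\begin{equation}\label{Theta}
\Theta=U\bar V+Z^T(A'-A)+(B'-B)^T\bar Z+\theta .
\end{equation}

\begin{lemma}\label{schur}
We have $\E(A,B)=\E'(A',B')+\theta+PQ$.
\end{lemma}

\begin{proof}
Treat all the alphabets and their bars as independent scalars. Then $\E(A,B)$ is the critical value, with respect to $Z$ and $\bar Z$, of
\[
-Z^T(I-f_0)\bar Z+Z^T(A+C^*\bar W)+(B^T-W^TC)\bar Z+W^T\bar W.
\]
The terms that involve the vertex $o$ or the arrows $\alpha$, $\beta$ are
\begin{multline*}
-Z_o\bar Z_o+Z_o(A_o+\bar V+\bar P-Q)+\bar Z_o(B_o+U+\bar Q-P)\\
-V\bar P+\bar VP+UQ-\bar U\bar Q+P\bar P+Q\bar Q.
\end{multline*}
Eliminating $Z_o$ and $\bar Z_o$ replaces the first line with the product of its two parentheses. The total is then $\Theta+PQ$. By \eqref{Theta}, eliminating the other variables gives the result.
\end{proof}

Set $\Delta=\E(0,0)-\E'(0,0)-PQ$. By Lemma \ref{schur} at $A=B=0$, every term of $\Delta$ contains $\bar P$ or $\bar Q$, and no term contains $P$ or $Q$. Let $k=m_\alpha$ and $l=m_\beta$. The rational function $\sigma[PQ]$, expanded in $\bar P$ and $\bar Q$, is
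\[
\kappa=(-1)^{kl}(\det\bar P)^k(\det\bar Q)^l\,\sigma[\bar P\bar Q].
\]
We define
\begin{equation}\label{contour}
\hat\mu_m(G)=\hat\mu'_{m'}\Big(\int_{U(l)\times U(k)}\kappa\ \sigma[\Delta]\ G\Big),
\end{equation}
where $m'$ is the restriction of $m$ to $\Ar'$. The inner integral is over $P$ and $Q$. Only finitely many terms of $\kappa\,\sigma[\Delta]$ contribute to it, so it is a Laurent polynomial.

In words, the integrand is always $G\,\sigma[W^T\hat f_0\bar W]$, and the rule for the contours is the following. \emph{In the order of the suppressions, integrate the variables of the incoming arrow near zero and those of the outgoing arrow near infinity. Then treat the remaining cycle as in Section \ref{cycles}.}

\subsection{The integral at a suppressed vertex}

For $b=0$, the next lemma is the expanded form of the Geronimo--Case--Borodin--Okounkov formula \cite{GC,BO} on which \cite{Murthy} is based. For $b\neq0$ compare \cite{BW}. We derive the version we need from the vertex operator for columns.

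\begin{lemma}\label{toeplitz}
Let $n\ge0$ and $b\in\ZZ$, and let $A$, $B$ be single alphabets. Then
\begin{multline*}
\int_{U(n)}(\det Z)^b\sigma[AZ+B\bar Z]\\
=\sum_{k-l=b}\int_{U(l)\times U(k)}\frac{\kappa\ \sigma[(A+\bar P)(B+\bar Q)-AP-BQ]}{\det(-P)^n\det(-Q)^n},
\end{multline*}
where $P$ has $l$ variables and $Q$ has $k$ variables.
\end{lemma}

\begin{proof}
By symmetry we may assume that $b\ge0$. The left-hand side is the sum of $\tilde s_\nu[A]\,\tilde s_{(n^b,\nu)}[B]$ over the partitions $\nu$ with $\nu_1\le n$.

For any partition $\nu$, let $D=\{\nu_a-a: a\ge1\}$. The condition $\nu_1\le n$ means that $D$ has no element $\ge n$. If $D$ meets $[n,n+b-1]$, then $\tilde s_{(n^b,\nu)}=0$. By inclusion--exclusion, we may therefore sum over all $\nu$ and all subsets $D'\subset D\cap[n+b,\infty)$, with the sign $(-1)^{|D'|}$.

Let $l=|D'|$ and $k=l+b$. There are unique partitions $\rho$ and $\tau$, with $\ell(\rho)\le l$, such that
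\[
D'=\{n+k+\rho_a-a:1\le a\le l\},\qquad D\setminus D'=\{\tau_a-a-l:a\ge1\}.
\]
In both determinants, move to the front the rows that correspond to $D'$. The two signs differ by $(-1)^{bl}$, and $(-1)^{l+bl}=(-1)^{kl}$. We obtain
\[
\sum_{k-l=b}(-1)^{kl}\sum_{\rho,\tau}\tilde s_{((n+k)^l+\rho,\,\tau)}[A]\ \tilde s_{((n+l)^k+\rho,\,\tau)}[B].
\]
The pairs $(\rho,\tau)$ for which the two sets above overlap contribute zero, so the only restriction is $\ell(\rho)\le l$. Apply \eqref{column} to both factors. By Cauchy's identity, the sum over $\rho$ gives $\sigma[\bar P\bar Q]$ and the sum over $\tau$ gives $\sigma[(A+\bar P)(B+\bar Q)]$.
\end{proof}

\subsection{The expansion}

If $f_0$ is block diagonal with reducible blocks, we take the union of the sets $\Ar$ and the tensor product of the forms $\hat\mu_m$.

\begin{theorem}\label{thm:reducible}
Let $f$ be a letter matrix whose leading part is block diagonal, with reducible blocks. For all $N\in\NN^r$, and all $b\in\ZZ^r$ with sum zero on each block, the series \eqref{GGE} converges and the identity holds.
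\end{theorem}

\begin{proof}
By Corollary \ref{transfer} it is enough to prove \eqref{GGE0}. Both sides are products over the blocks, so we assume that there is one block. We argue by induction on the number of suppressions, starting from Theorem \ref{thm:cycle}.

The part of the integrand that involves $Z_o$ is
\[
(\det Z_o)^{b_o}\,\sigma[(A_o+\bar V)Z_o+(B_o+U)\bar Z_o].
\]
Integrate it with Lemma \ref{toeplitz}. In the term $(k,l)$, two of the factors are polynomials, which we rewrite as
\begin{align*}
\sigma[-\bar VP]&=(\det\bar V)^l\det(-P)^{N_j}\,\sigma[-V\bar P],\\
\sigma[-UQ]&=(\det U)^k\det(-Q)^{N_i}\,\sigma[-\bar U\bar Q].
\end{align*}
The integral over $Z_o$ becomes
\[
\sum_{k-l=b_o}(\det Z_i)^k(\det Z_j)^{-l}\int_{U(l)\times U(k)}\omega\ \kappa\ \sigma[\Theta],
\]
where
\[
\omega=x_\alpha^{kN_i}\det(-Q)^{N_i-N_o}\cdot x_\beta^{lN_j}\det(-P)^{N_j-N_o}
\]
is exactly the contribution of $\alpha$ and $\beta$ to $\omega_N$.

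In $\sigma[\Theta]$, positive powers of $P$ and $Q$ occur only through $A_oP$ and $B_oQ$. So the term $(k,l)$ has degree at least $l(k+N_o-N_j)$ in $A_o$. In each degree in $A$ and $B$, only finitely many pairs $(k,l)$ contribute, and each of them through finitely many terms.

By \eqref{Theta}, the integral over the other vertices is $\I_{N',b'}(f_0';A',B')$, where $N'$ and $b'$ are the restrictions of $N$ and $b+k\e_i-l\e_j$. The vector $b'$ has sum zero, and $\partial m'=b'$ is equivalent to $\partial m=b$ for $m=(m',k,l)$. The induction hypothesis now gives
\[
\frac{\I_{N,b}(f_0;A,B)}{\I_\infty(f_0)}=\sum_{\partial m=b}\hat\mu'_{m'}\Big(\int_{U(l)\times U(k)}\omega_N\,\kappa\ \sigma[\theta+\E'(A',B')-\E'(0,0)]\Big).
\]
By Lemma \ref{schur}, the argument of $\sigma$ is $\Delta+\E(A,B)-\E(0,0)$. In view of \eqref{contour}, this is \eqref{GGE0}.
\end{proof}

\section{Toric quivers}\label{toric}

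\subsection{Dimer models}

A \emph{dimer quiver} $\Qv$ is a quiver drawn on a torus, whose faces are discs bounded by oriented cycles of length at least two. Each arrow borders one clockwise and one anticlockwise face, so the dual graph is bipartite. A \emph{perfect matching} is a set of arrows that contains exactly one arrow of each face.

The difference of the indicator functions of two perfect matchings is a cocycle. After the choice of an origin, each perfect matching thus has a class in the first cohomology group $\ZZ^2$ of the torus. The convex hull of these classes is the \emph{toric polygon}.

A \emph{toric quiver} is a consistent dimer quiver. We use consistency only through three known properties; see \cite[\S3]{Gulotta}, \cite[Ch.~4]{Broomhead} and \cite[\S1]{Bocklandt}.
\begin{itemize}
\item[(a)] Each corner of the polygon is the class of exactly one perfect matching. Call these $M_1,\dots,M_d$, in cyclic order.
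\item[(b)] A perfect matching whose class lies on the side from $M_J$ to $M_{J+1}$ is contained in $M_J\cup M_{J+1}$.
\item[(c)] Each arrow belongs to some $M_J$.
\end{itemize}

The weight $x_a$ of an arrow $a$ is the product of the $v_J$ such that $a\in M_J$. Each face then has weight $v_*=v_1\cdots v_d$. The letter matrix is given by
\begin{equation}\label{toricf}
I-f=\frac{(1-v_*)I-\sum_{a:i\to j}\big(x_aE_{ij}-(v_*/x_a)E_{ji}\big)}{(1-\pp)(1-\qq)}.
\end{equation}
For an integer $N\ge1$, the superconformal index with gauge group $SU(N)^r$ is the sum of the $\I_{N\one,b}(f)$ over all $b$ with sum zero, taken at $\pp\qq=v_*$. We will not need this last relation.

Choose any side of the polygon, and number the corners so that it joins $M_{d-1}$ and $M_d$. Take $v=(v_1,\dots,v_{d-2})$ and $y=(v_{d-1},v_d,\pp,\qq)$. Then
\begin{equation}\label{toricf0}
f_0=\sum_{\substack{a:i\to j\\ a\notin M_{d-1}\cup M_d}}x_aE_{ij}\ -\sum_{\substack{a:i\to j\\ a\in M_{d-1}\cap M_d}}(v_*/x_a)E_{ji}.
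\end{equation}

\subsection{Bands}

Consider a connected quiver with weighted arrows, drawn on the sphere. Call a face a \emph{cell} if its boundary consists of two nonempty oriented paths with the same origin, end and weight, one having the face on its right and the other on its left. Call the quiver a \emph{band} if every arrow lies on an oriented cycle, and all faces but two are cells.

The \emph{matrix} of a band is the sum of the $x_aE_{ij}$ over its arrows $a:i\to j$, minus the sum of the $xE_{ij}$ over its cells with origin $i$, end $j$ and weight $x$.

\begin{lemma}\label{bands}
The matrix \eqref{toricf0} is block diagonal, and its blocks are matrices of bands. The number of blocks is the lattice length of the chosen side.
\end{lemma}

\begin{proof}
Write $M=M_{d-1}$ and $M'=M_d$. Let $\Qv^0$ be the quiver obtained by deleting the arrows of $M\cup M'$.

In the dual graph, the symmetric difference of $M$ and $M'$ is a union of disjoint simple closed curves. Switching $M$ along any set of these curves gives a perfect matching. By (a), no curve is homologically trivial, and no two curves change the class in opposite ways. So each curve changes it by the same primitive vector. Their number is thus the lattice length of the side, and they cut the torus into as many annuli.

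The quiver $\Qv^0$ avoids the curves. Take one annulus and cap its two ends to get a sphere. Each arrow $a:i\to j$ of $M\cap M'$ in the annulus separates two faces of $\Qv$. They merge into a cell, with origin $j$, end $i$ and weight $v_*/x_a$. The other faces of $\Qv$ that meet the annulus are cut in halves by the curves, and these halves merge with the caps into two open discs. Since all the faces are discs, the part of $\Qv^0$ in the annulus is connected. Its arrows and these cells give the corresponding block of \eqref{toricf0}.

Next, let $a$ be an arrow of $\Qv^0$, and let $D$ be the set of vertices that can be reached from its head in $\Qv^0$. For each arrow $e:i\to j$ of $\Qv$ put
\[
\chi(e)=1_M(e)+1_{M'}(e)+1_D(j)-1_D(i).
\]
An arrow that leaves $D$ lies in $M\cup M'$, so $\chi\ge0$. The sum of $\chi$ around each face is $2$. A bipartite multigraph that is regular of degree two is a union of two perfect matchings, so $\chi$ is a sum of two perfect matchings. Their classes have the same midpoint as those of $M$ and $M'$, and hence lie on the chosen side. By (b), $\chi(a)=0$. So the tail of $a$ is in $D$, and $a$ lies on an oriented cycle.

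Finally, the two discs are not cells: the first paragraph of the next proof shows that at least two faces are bounded by oriented cycles.
\end{proof}

\begin{lemma}\label{peel}
The matrix of a band is reducible.
\end{lemma}

\begin{proof}
For each arrow, draw a dual edge from the face on its left to the face on its right. Every arrow lies on a simple oriented cycle, which separates the sphere and is crossed by dual edges in one direction only. So the dual graph has no oriented cycle. It therefore has a source $O$ and a sink $O'\ne O$. A cell is neither a source nor a sink, so $O$ is the only source and $O'$ the only sink.

We argue by induction on the number of cells. If there is none, the quiver has two faces, and it is a single oriented cycle.

Otherwise, let $c$ be the first cell in a linear order of the faces that extends the dual edges. All dual edges that enter $c$ come from $O$. Let $\pi$ be the boundary path that has $c$ on its right, and $\pi'$ the other one. They have no common arrow, and $\pi$ has $O$ on its left.

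Let $a$ and $a'$ be consecutive arrows of $\pi$, meeting at $o$. We claim that the head of $a$ and the tail of $a'$ are the only ends of arrows at $o$. Draw a simple closed curve that crosses $a$, runs inside $c$ close to the corner at $o$, crosses $a'$, and returns through $O$. Call \emph{inside} the side that contains $o$. The other arrows of $\pi$, and those of $\pi'$, are outside. From any face other than $O$ and $c$, a dual path leads to $O'$, and it avoids $O$ and $c$. So all these faces lie on one side of the curve. This is the outside, because one of them borders $\pi'$. Every arrow not in $\pi$ has one of these faces on its right, so it is outside too. This proves the claim.

In particular $o$ is not the origin or the end of a cell, since that would require two outgoing or two incoming arrows. We can therefore suppress the inner vertices of $\pi$ one after the other. The resulting arrow cancels the term of the matrix that comes from $c$.

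What remains is the matrix of the quiver with $\pi$ deleted, in which $c$ has merged with $O$. This is again a band, since $\pi'$ can replace $\pi$ in any closed walk. It has one cell fewer.
\end{proof}

\subsection{The expansion}

Lemmas \ref{bands} and \ref{peel} provide a set $\Ar$, whose elements are arrows and paths of $\Qv$. The dual letter matrix $\hat f$ is then given by \eqref{dual}, and the forms $\hat\mu_m$ by \eqref{contour}.

\begin{theorem}\label{thm:toric}
Let $f$ be the letter matrix \eqref{toricf} of a toric quiver whose polygon has $d$ corners, and choose a side as above. Let $b$ have sum zero on each block of \eqref{toricf0}. For every integer $N\ge0$,
\[
\frac{\I_{N\one,b}(f)}{\I_\infty(f)}=\sum_{n\in\NN^{d-2}}\big(v_1^{n_1}\cdots v_{d-2}^{n_{d-2}}\big)^N\,F_{n,b}.
\]
The coefficients do not depend on $N$. They are the finite sums
\[
F_{n,b}=\sum_m\hat\mu_m\big(\sigma[W^T(\hat f-\hat f_0)\bar W]\big)\ \in\ \KK[[v_{d-1},v_d,\pp,\qq]]
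\]
over the $m\in\NN^{\Ar}$ with $\partial m=b$ and $\prod x_\alpha^{m_\alpha}=\prod v_J^{n_J}$.

If the side has no interior lattice point, there is a single block, and the formula holds in every baryonic sector of the $SU(N)^r$ index.
\end{theorem}

\begin{proof}
By Lemmas \ref{bands} and \ref{peel}, Theorem \ref{thm:reducible} applies. Take $A=B=0$ and all ranks equal to $N$, so that $\omega_{N\one}=\prod x_\alpha^{m_\alpha N}$. By (c), the weights $x_\alpha$ are nonconstant monomials in $v_1,\dots,v_{d-2}$. So each $n$ comes from finitely many $m$.
\end{proof}

\begin{remark}
Let $\alpha:i\to j$ be an element of $\Ar$ of weight $v_J$. The term $m=\e_\alpha$ is
\[
v_J^N\ \sigma\big[1-H_{ii}-H_{jj}+v_JH_{ji}+v_J^{-1}H_{ij}\big].
\]
The matrix $H/((1-\pp)(1-\qq))$ is the Hilbert series of the Jacobi algebra, whose pieces are divisorial modules over the toric ring \cite{Broomhead}. So the argument of $\sigma$ is $1-(1-\pp)(1-\qq)(\chi_0-\chi_1)$, where $\chi_0$ counts the functions on the $J$-th toric divisor and $\chi_1$ counts the sections of its normal sheaf. This is the form expected for a single wrapped brane; compare \cite{AFIM2}.
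\end{remark}

\section{Final remarks}\label{final}

It is argued in \cite{FIMMY} that the expansion reduces to a simple sum only when the toric polygon is a triangle. Theorem \ref{thm:toric} agrees with this, since it has $d-2$ wrapping numbers.

Our identities hold in the regime of Gaiotto and Lee. When all the variables are taken of comparable size, one expects a sum over $d$ wrapping numbers \cite{AFIM2,Im22}, in which the two remaining divisors also contribute. We do not prove that expansion.

The vertices of our dual quiver correspond to determinants of arrows and paths, as in \cite{GL,Lee}, and some of them have a weight that involves several $v_J$. In \cite{AFIM2,FIMMY} the vertices correspond to divisors with a holonomy. The two descriptions coincide for the orbifolds of Section \ref{cycles}. In general we expect the extra vertices to represent residues at the poles of the intersection modes, but we have not made this comparison.

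\end{document}
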